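\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\CC{\mathbb C}
\def\C{\mathsf C}\def\D{\mathsf D}\def\Y{\mathsf Y}\def\B{\mathsf B}
\def\L{\mathsf L}\def\T{\mathsf T}\def\O{\mathcal O}
\def\PP{\mathsf P}\def\DR{\mathsf{DR}}\def\M{\overline{\mathscr M}}
\def\fP{\mathfrak P}\def\fB{\mathfrak B}\def\fS{\mathfrak S}\def\fR{\mathfrak R}
\def\vir{\mathrm{vir}}\def\Ot{\mathrm O_2}

\begin{document}
\title[DR-cycles with dihedral monodromy]{Double ramification cycles with orbifold targets and dihedral monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

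\begin{abstract}
We compute the double ramification cycles of any $\P^1$-bundle over a smooth Deligne--Mumford stack, relative to any \'etale bisection. For two disjoint sections this gives the formula of Chen--Du--Wang without their quotient hypothesis. When monodromy exchanges the two sheets there is no torus action, and we obtain a new formula of Pixton's type, in codimension equal to the dimension of a Prym variety. We also prove the accompanying relations and compute the top Chern class of the Prym--Hodge bundle.
\end{abstract}
\maketitle

\section{Introduction}

Double ramification cycles (DR-cycles) measure the contribution of the fibres to the Gromov--Witten theory of a $\P^1$-bundle relative to its two ends. Pixton's formula for them was proved by Janda--Pandharipande--Pixton--Zvonkine over a point and over a smooth projective variety \cite{JPPZ1,JPPZ2}, and by Tseng--You over $[pt/G]$ \cite{TY1}. Chen--Du--Wang \cite{CDW} extended it to orbifolds which are quotients of smooth quasi-projective schemes by linear algebraic groups. A universal version for untwisted curves is due to Bae--Holmes--Pandharipande--Schmitt--Schwarz \cite{BHPSS}.

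All these works concern $\P(\L\oplus\O)$ and rest on its fibrewise $\CC^*$-action. However, the automorphism group of $(\P^1|0+\infty)$ is $\Ot=\CC^*\rtimes\Z_2$, so the local groups or the loops of an orbifold may exchange the two ends. The simplest example is $[\P^1/G]$ with $G$ dihedral. In this paper we give a formula for all such bundles.

Here are the statements. Let $\D$ be a smooth separated Deligne--Mumford stack over $\CC$. A \emph{cylindrical pair} $(\Y|\B)$ over $\D$ is a $\P^1$-bundle $\Y\to\D$ with a divisor $\B$ that is finite \'etale of degree two over $\D$. Let $\L$ be the normal bundle of $\B$. The class $c_1(\L)^2$ descends to a class $\xi^2$ on $\D$.

Fix topological data $\Gamma$: a genus $g$, a curve class, $n$ markings with contact orders $a_i\in\Q$, and $2k$ markings whose local groups exchange the sheets of $\B$. Let $\M_\Gamma(\D)$ be the moduli space of stable maps $f\colon\C\to\D$, decorated at the markings as in \S\ref{SS setup}. There are two cases.
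\begin{itemize}
\item \emph{Split case.} $\B$ consists of two sections, and $\DR_\Gamma$ is the push-forward to $\M_\Gamma(\D)$ of the virtual class of rubber maps, as in \cite{CDW}.
\item \emph{Non-split case.} We restrict to the open and closed locus where $f^*\B$ is connected, and $\DR_\Gamma$ is the push-forward of $[\M_\Gamma(\Y|\B)]^\vir$. Its codimension is $h=g-1+k$, the dimension of the Prym variety of $f^*\B\to\C$.
\end{itemize}
A map with $f^*\B$ disconnected lifts to $\B$, and so falls under the split case with base $\B$. The cycle $\DR_\Gamma$ is zero unless a topological obstruction $o$ vanishes. This obstruction is a degree in the split case and a parity in the non-split case, and we assume $o=0$. For even $r$ put
\begin{align}
\theta&=-\tfrac12\pi_*(\xi^2)+\sum_{i=1}^n\Big(\tfrac12a_i^2\bar\psi_i+a_i\,b_i^*c_1(\L)\Big),\nonumber\\
\PP(r)&=e^{\theta}\sum_{l\ge0}\frac1{l!}\,\zeta_{l*}\Bigg[\frac1{|W_r|}\sum_{w\in W_r}\prod_{e=1}^l
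m_e\frac{1-\exp\big(-\frac12w_e(r-w_e)(\bar\psi_e+\bar\psi'_e)\big)}{\bar\psi_e+\bar\psi'_e}\Bigg].\label{E P}
\end{align}
Here $\pi$ is the universal curve and $b_i$ is the lift of the $i$-th marking to $\B$. The map $\zeta_l$ forgets an ordered list of $l$ nodes whose local groups, of orders $m_e$, preserve the sheets of $\B$. The set $W_r$ consists of the flows modulo $r$ on the resulting signed graph, see \S\ref{SS setup}. The class $\PP(r)$ is a polynomial in $r$ for even $r\gg1$. Let $\PP_d$ be the codimension $d$ part of its constant term.

\begin{theorem}[see Lemma \ref{L virtual} and Theorem \ref{T DR}]\label{T main}
For every $\D$ and every cylindrical pair over $\D$,
\[
\DR_\Gamma=\begin{cases}\PP_g\cap[\M_\Gamma(\D)]^\vir&\text{in the split case,}\\[2pt]
2^{1-k}\,\PP_{h}\cap[\M_\Gamma(\D)]^\vir&\text{in the non-split case.}\end{cases}
\]
Moreover $\PP_d=0$ for $d>g$ in the split case, and for $d>h$ in the non-split case.
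\end{theorem}

We prove this in the Chow groups, universally for all families of twisted curves. Up to conventions for gerbes at the nodes, the first line is the formula of \cite[Remark 3.16]{CDW}, with no quotient hypothesis. (The overall minus sign in \cite[Theorem 3.3]{CDW} should be dropped, as genus zero shows.) We stay in algebraic geometry, and do not treat non-algebraic symplectic orbifolds.

The second line is the main new point, and to our knowledge it is new even for smooth varieties $\D$. On smooth curves it is the classical expression of the zero section of an abelian scheme as a power of theta. For general degenerations of principally polarized abelian varieties, the zero section has been computed in torus rank at most one \cite{GZ,BFIM}. Theorem \ref{T main} covers Prym varieties of every torus rank. It has the following consequences.

\begin{theorem}[see Corollaries \ref{C poly} and \ref{C Hodge}]
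In the non-split case, $\DR_\Gamma$ is a polynomial of degree at most $2h$ in $(a_1,\dots,a_n)$ on each coset of $2\Z^n$. On the moduli space of connected admissible double covers, the top Chern class of the Prym--Hodge bundle is $(-1)^h2^{\min(0,1-k)}\PP_h$.
\end{theorem}

The proof starts from the observation that the $r$-th root construction of $\Y$ along $\B$ is again a $\P^1$-bundle, over a gerbe on $\D$. Its absolute theory depends only on a torsor under the \emph{connected} group $PGL_2$, so a splitting principle applies. This gives a graph sum built from Bessel asymptotics. An arithmetic argument shows that only the Gaussian part of these asymptotics contributes to the constant term in $r$.

Several ingredients are adapted from earlier work. Graph sums for split bundles go back to Givental and Coates--Givental--Tseng \cite{Gi2,CGT}, and reductions from non-split to split projective bundles to Fan--Lee and Fan \cite{FL,Fan}. We prove the cycle-level orbifold version that we need. The comparison of root constructions with relative theory follows \cite{TY2,CDW}. The passage from projective targets to arbitrary families follows \cite{BHPSS}. Lemma \ref{L sums} extends Pixton's argument in \cite[Appendix]{JPPZ1}.

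In \S\ref{S sections} we compute the cycle of sections of a $\P^1$-bundle. In \S\ref{S roots} we sum it over the $r$-th roots of a cylindrical pair. The formula for DR-cycles is proved in \S\ref{S DR}, and \S\ref{S appl} contains the applications.

\section{Sections of orbifold $\P^1$-bundles}\label{S sections}

After preliminaries in \S\ref{SS universal}, we state a formula for the cycle of sections in \S\ref{SS formula}. It is proved for split bundles in \S\ref{SS loc} and in general in \S\ref{SS split}.

\subsection{Universal cycles}\label{SS universal}
Chow groups have rational coefficients, or real ones in intermediate steps. Twisted curves are connected and balanced, and the gerbes at their markings are not trivialized \cite{AGV}. The cotangent classes $\bar\psi$ and the marking divisors $p_i$ are pulled back from the coarse curve.

Our universal stacks are smooth and locally of finite type. A Chow class on such a stack \cite{Kr} defines an operational class. All identities, and all claims about $r\gg1$, concern the values of operational classes on families of finite type. They may be tested after an alteration of the base. (In genus one, pull back to the universal curve first, to make the stabilizers affine.)

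A \emph{contraction} $\C'\to\C$ is a morphism of twisted curves of the same genus, respecting the markings, which contracts rational trees and chains and may reduce stabilizers. The stack of contractions is \'etale over the stack of curves $\C'$. It is flat over the stack of curves $\C$, since the smoothing parameter of a node of $\C$ is a monomial in those of the nodes above it.

\begin{lemma}\label{L inv}
Consider a stack of twisted curves with a torsor under a fixed linear algebraic group, possibly with reductions at the markings. Let $\alpha$ be a cycle on it, all of whose components meet the locus of smooth curves. Then $\alpha$ has the same value on a family and on its pull-back along a contraction.
\end{lemma}
\begin{proof}
The stack of contractions with a torsor on $\C$ has two flat maps to the given stack. Each component of either pull-back of $\alpha$ dominates a component of $\alpha$. Over a smooth $\C$ the trivial contraction is dense. So both pull-backs are the closures of their restrictions to the locus where $\C'=\C$ is smooth, and there they agree.
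\end{proof}

Let $\fP$ be the stack of unmarked twisted curves $\C$ of genus $g$ with a $\P^1$-bundle $\Y$. Write $\T$ for the vertical tangent bundle of $\Y$, and $\xi^2$ for $-c_2$ of the adjoint bundle. For $\Y=\P(\L\oplus\O)$ we have $\xi^2=c_1(\L)^2$.

A \emph{stable section} is a representable contraction $\C'\to\C$ with a section $\sigma$ of $\Y|_{\C'}$ such that $\C'\to\Y$ is a stable map. Its degree is $\deg\sigma^*\T$. The stack $\fS_s$ of stable sections of degree $s$ is proper over $\fP$. It is \'etale over the stack of twisted curves with a torsor under a Borel subgroup of $PGL_2$. Hence it is smooth, and smooth curves are dense in it. Let $\Omega^{g-1-s}\in A^{g-1-s}(\fP)$ be the push-forward of $[\fS_s]$, and put $\Omega=\sum_d\Omega^d$. Lemma \ref{L inv} applies to $\Omega$. We need two further properties.

\subsubsection{Elementary transforms}\label{SSS transform}
Suppose $\C$ has a marking $p$, and $y\in\Y_p$ is fixed by its stabilizer. Let $x\in(0,1]$ be congruent to the age of $\T_y$. The elementary transform at $y$ along the divisor $xp$ is a bundle $\Y^y$ which descends to the curve with $p$ forgotten. If $y$ lies on the zero section of $\P(\L\oplus\O)$, it replaces $\L$ by $\L(-xp)$. In general it replaces $\xi^2$ by $\xi^2-2x\,c_1(\T_y)p+x^2p^2$.

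This operation is a smooth morphism to $\fP$. On smooth curves it identifies sections of $\Y$ through $y$ with sections of $\Y^y$ missing one point over $p$, and it lowers degrees by $x$. Taking closures, we see that \emph{the cycle of stable sections through $y$ is $\Omega(\Y^y)$}.

\subsubsection{Separating nodes}
Let $\C$ be obtained by gluing $(\C_1,p)$ to $(\C_2,p')$. Let $\L$ have age $x\in[0,1)$ at $p$, and write $\Omega(\L)$ for $\Omega(\P(\L\oplus\O))$. Then
\begin{equation}\label{E glue}
\Omega(\L)=\sum_{j=0,1}\Omega\big(\L|_{\C_1}((j-x)p)\big)\cdot\Omega\big(\L|_{\C_2}((j+x-1)p')\big).
\end{equation}
Indeed, the preimage in $\fS_s$ of the boundary divisor of $\fP$ is a reduced divisor, and $\C'=\C$ at its generic points. So it is birational to the space of pairs of stable sections that agree at the node. If $x\ne0$, both sections pass through $0$ or both through $\infty$. If $x=0$, the class of the diagonal is $1\times[0]+[\infty]\times1$. Now apply \S\ref{SSS transform}.

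\subsection{A formula for $\Omega$}\label{SS formula}
Debye's expansions of the modified Bessel functions \cite[\S10.41]{DLMF} say that, for $\xi>0$ and $z\to0^+$,
\[
\mathrm I_{\xi/z}(2/z)\sim\sqrt{z/2\pi}\;e^{F(z,\xi)/z},\qquad
\mathrm K_{\xi/z}(2/z)\sim\sqrt{\pi z/2}\;e^{-F(-z,\xi)/z},
\]
where, with $\lambda=\sqrt{\xi^2+4}$,
\[
F=\lambda-\xi\operatorname{arsinh}(\xi/2)-\tfrac z2\log\lambda+\sum_{j\ge2}f_jz^j,\qquad f_j\in\Q[\xi^2,\lambda^{-1}].
\]
The coefficients of $F$ are even real analytic functions of $\xi\in\mathbb R$. At $\xi=0$,
\begin{equation}\label{E F0}
F=2-\tfrac z2\log2-\tfrac14\xi^2+(\text{terms $z^a\xi^{2b}$ with }a+b\ge2).
\end{equation}
At $\xi=+\infty$, the power series of $\mathrm I_\nu$ and Stirling's formula give $F=F^{\circ}+z\log J$, where
\begin{equation}\label{E Finf}
\begin{split}
F^{\circ}&=\xi-\xi\log\xi-\tfrac z2\log\xi-\sum_{j\ge1}\frac{B_{2j}z^{2j}}{2j(2j-1)\xi^{2j-1}},\\
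J&=\sum_{j\ge0}\frac1{j!\,z^j(\xi+z)\cdots(\xi+jz)}.
\end{split}
\end{equation}
For a \emph{colour} $c=\pm1$ put
\[
F_c(z,\xi)=cF(cz,\xi),\qquad R_c(z,a)=\exp\frac{F_c(z,\xi+az)-F_c(0,\xi)}{z}.
\]
For a parameter $x$, define $2\times2$ matrices, with $j\in\{0,1\}$, by
\begin{gather*}
A(z)_{cj}=c^jR_c(z,j-x),\qquad A'(z')_{jc}=c^{1-j}R_c(z',j+x-1),\\
N(z,z')=A(z)A'(z'),\qquad \varepsilon_{cc'}=c\,\delta_{cc'}.
\end{gather*}
Then
\begin{equation}\label{E W}
A(z)A'(-z)=\varepsilon,\qquad\text{and hence}\qquad A'(u)\,\varepsilon\,A(-u)=1.
\end{equation}
The diagonal entries of the first identity are the Wronskian relation $\mathrm I_\nu(X)\mathrm K_{\nu+1}(X)+\mathrm I_{\nu+1}(X)\mathrm K_\nu(X)=1/X$. The other entries vanish because $R_{-c}(-z,a)=R_c(z,-a)$. In particular $N-\varepsilon$ is divisible by $z+z'$.

Let $\zeta_l\colon\fP^{[l]}\to\fP$ be the stack of objects with an ordered list of $l$ distinct nodes. Cutting at these nodes gives connected pieces $\pi_v\colon\C_v\to\fP^{[l]}$ of genera $g_v$. Let $K$ be the relative canonical class of $\C$; on $\C_v$ it is the log canonical class.

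A \emph{framing} of a node $e$ is an ordering of its branches together with a point $y$ of the fibre fixed by the stabilizer $\mu_{m_e}$. It determines $z=-\bar\psi_e$, $z'=-\bar\psi_e'$, $\xi=c_1(\T_y)$, and the age $x_e\in[0,1)$ of $\T_y$ on the first branch. At a geometric point, choose a section $\sigma$ over $\C_v$ through the framing points, and put
\[
s_v=\deg\sigma^*\T-\sum_{\text{first branches on }\C_v}x_e+\sum_{\text{second branches on }\C_v}x_e\in\Z .
\]
Its parity is locally constant and independent of $\sigma$. Indeed, if $\sigma$ is a line subbundle $\mathsf M\subset\mathsf E$ with $\Y=\P(\mathsf E)$, then $\deg\sigma^*\T=\deg\mathsf E-2\deg\mathsf M$, and the framings fix $\deg\mathsf M$ modulo $\Z$.

Summing over all colourings $(c_v)$ of the pieces, and expanding at $\xi=0$, define
\begin{equation}\label{E Phi}
\Phi=\sum_l\frac1{l!}\zeta_{l*}\sum_{(c_v)}\prod_vc_v^{\,g_v-1+s_v}\exp\big(\pi_{v*}F_{c_v}(-K,\xi)\big)\prod_em_e\frac{(N-\varepsilon)_{cc'}}{z+z'},
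\end{equation}
where $c,c'$ are the colours of the two branches of $e$.

The summands do not depend on the framings. If $x\neq0$, changing $y$ or the order of the branches multiplies $N_{cc'}$ by $cc'$ and changes the parity of $s_v$ at both ends. If $x=0$, the recurrence $\mathrm I_{\nu-1}-\mathrm I_{\nu+1}=2\nu\mathrm I_\nu/X$ gives $R_c(z,-1)-R_c(z,1)=c\,\xi R_c(z,0)$. This shows that $N$ is even in $\xi$ and symmetric in the two branches.

\begin{theorem}\label{T Bessel}
$\Omega=\Phi$.
\end{theorem}

We shall use the following \emph{restriction rule}. On a family where a node $e$ persists, $\Phi$ is the sum over the lists containing $e$, with the factor $N_{cc'}$ at $e$ and no push-forward for $e$. Indeed, the normal bundle at $e$ has class $(z+z')/m_e$. So the lists containing $e$ contribute $N-\varepsilon$, and the other lists contribute $\varepsilon$.

\subsection{Localization}\label{SS loc}
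Let $\Y=\P(\L\oplus\O)$ over a smooth base $S$. Let $\CC^*$ act on $\L$ with weight $t$, put $\xi=t+c_1(\L)$, and frame all nodes by the zero section. The equivariant class $\Omega_t$ is a polynomial in $t$. Let $\Phi_t$ be \eqref{E Phi} expanded at $\xi=t$. It is a finite sum of Chow classes whose coefficients are real analytic in $t\in\mathbb R$ and have convergent expansions at $+\infty$. To prove $\Omega=\Phi$ for split bundles, it therefore suffices to prove $\Omega_t=\Phi_t$ as series at $t=+\infty$.

\subsubsection{Forgetting points}
For a family $C\to S$ of marked curves, let $\rho_j\colon C[j]\to S$ be the $j$-th iterated universal curve, which carries $j$ new markings. Let $\eta$ be a divisor class on $C$, and let $K$ be the log canonical class.

\begin{lemma}\label{L forget}
Let $T(\psi,\eta)$ be a power series with coefficients of positive order in a complete filtered $\Q$-algebra. There are a series $G$ and a linear operator $f\mapsto\hat f$, depending only on $T$, such that
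\[
\sum_j\frac1{j!}\rho_{j*}\Big(\prod_{i\text{ new}}T(\bar\psi_i,\eta_i)\prod_{i\text{ old}}f_i(\bar\psi_i,\eta_i)\Big)=e^{\pi_*G(K,\eta)}\prod_{i\text{ old}}\hat f_i(\bar\psi_i,\eta_i).
\]
\end{lemma}
\begin{proof}
Let $W(G,T,f)$ be the left side with the extra factor $e^{\pi_*G(K,\eta)}$ inserted on $C[j]$. Put $\nabla f=(f(\psi,\eta)-f(0,\eta))/\psi$. Forget one point, carrying an insertion $U$. The class $\pi_*G$ differs from its pull-back by $\nabla G$ at that point. The class $f(\bar\psi_i,\eta_i)$ differs from its pull-back by $\nabla f$ times the $i$-th section. Therefore $W$ is constant along the flow
\[
\dot G=U',\qquad\dot T=U'(0,\eta)\nabla T-U,\qquad\dot f=U'(0,\eta)\nabla f,\qquad\text{where }U'=Ue^{\nabla G}.
\]
Start from $G=0$, and at time $u$ choose $U$ with $U=T+(1-u)U'(0,\eta)\nabla T$, where $T$ is the initial series. These equations can be solved order by order in the filtration. The solution carries $T$ to $(1-u)T$, and time $u=1$ gives the lemma.
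\end{proof}

\subsubsection{Fixed loci}
We apply virtual localization \cite{GP,Liu} to the stable sections over $S$. A fixed section sends each component of $\C$ to the zero section (colour $+$) or to the infinity section (colour $-$). Cut $\C$ at each node above which the chain joining the two branches contains a cover of a fibre. Each piece $\C_v$ then has a single colour $c$, and $\C'$ consists of
\begin{itemize}
\item for each $v$, a curve in some $\C_v[j]$, mapped to the section of colour $c$;
\item at each of its $j$ new markings, a vertical tree attached by a cover of the fibre;
\item at each cut node, a vertical tree attached by such covers to both branches.
\end{itemize}
The trees are fixed genus zero maps to $\P^1$ or $[\P^1/\mu_m]$. Up to finite gerbes their moduli are constant over $S$. Their contributions involve $S$ only through $\xi$ and the cotangent classes at the attaching points. Integrating them out gives a universal insertion $T_c(\bar\psi,\xi)$ at each new marking. At each cut node it gives a series in $\bar\psi,\bar\psi',\xi$ which depends only on $m,x,c,c'$. We apply Lemma \ref{L forget}, with the filtration by vertical degree.

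The remaining factor is the Euler class of $-R\pi_{v*}\L^{c}$, which is pulled back from the family $\C_v$. By orbifold Riemann--Roch (\cite{Ts}, see also \cite[\S2.2]{CDW}), $\mathrm{ch}(R\pi_{v*}\L^c)$ is $\pi_{v*}(\mathrm{ch}(\L^c)\mathrm{td}(-K))$ plus terms at the markings and nodes. These terms depend only on orders, ages, $\bar\psi$ and $c_1(\L)$. So the Euler class is
\[
c^{\,g_v-1+s_v}\exp\big(\pi_{v*}\,cF^\circ(-cK,\xi)\big)
\]
times local factors at the cut branches and the exponential of a nodal term. Expanding that exponential adds further nodes to the list, with equal colours on both sides.

We conclude that $\Omega_t$ has the form \eqref{E Phi}, with $F_c$ replaced by $cF^\circ(cz,\xi)+\hat G_c(z,\xi)$ and $N$ replaced by a matrix $\hat N\equiv\varepsilon\bmod(z+z')$. The series $\hat G_c$ are universal, and $\hat N$ depends only on $m$ and $x$. The part of $\hat G_c$ of vertical degree $j\ge1$ is a power series in $z$, homogeneous of degree $1-2j$ in $(z,\xi)$. Two test families now determine these series.

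\subsubsection{The vertex term}
Let $\C=\P^1$, rotated with weight $z$, and let $\L$ have weights $\xi$ and $\xi-dz$ at the poles. Localize for the rotation as well. The vertical trees then lie over the poles. At each pole their sum is the equivariant $J$-function of $\P^1$, which by \cite{Gi1} is the series $J$ of \eqref{E Finf}. The terms of colour $+$ give
\[
\exp\frac{\hat G_+(z,\xi)-\hat G_+(-z,\xi-dz)}z=J(z,\xi)\,J(-z,\xi-dz)\qquad(d\in\Z).
\]
So $\Delta=\hat G_+-z\log J$ satisfies $\Delta(z,\xi)=\Delta(-z,\xi-dz)$ for all $d$, and is independent of $\xi$. It is a power series in $z$ whose homogeneous parts have negative degree, so $\Delta=0$. For colour $-$, replace $\xi$ by $-\xi$ and use $J(z,-\xi)=J(-z,\xi)$. Hence the vertex function is $F_c$, and $\Omega_t=\Phi_t$ on smooth curves.

\subsubsection{The edge term}
Glue two copies of $\P(1,m)$ at their orbifold points, and rotate them independently. By the restriction rule $\Omega_t=\sum Z_c\hat N_{cc'}Z'_{c'}$, where $Z_c,Z'_{c'}$ are the vertex factors of \eqref{E Phi}. On the other hand,
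\begin{equation}\label{E leg}
\exp\pi_{v*}F_c(-K+p,\xi+ap)=R_c(z,a)\exp\pi_{v*}F_c(-K,\xi),
\end{equation}
because $K|_p=0$ and $p|_p=z$. So \eqref{E glue} and the case of smooth curves give $\Omega_t=\sum Z_cN_{cc'}Z'_{c'}$.

Raising the degree of $\L$ on the first copy by one multiplies $Z_c|_{z=0}$ by $c\exp(\partial_\xi F_c(0,\xi))$. This factor is different for the two colours. Thus the vectors $(Z_c)$ span a space of rank two, and likewise the vectors $(Z'_{c'})$. Hence $\hat N=N$, which proves Theorem \ref{T Bessel} for split bundles.

\subsection{Reducing to split bundles}\label{SS split}
Call a representable contraction \emph{elementary} if it contracts at most one component in each fibre.

\begin{lemma}\label{L elem}
$\Phi$ is invariant under pull-back along elementary contractions.
\end{lemma}
\begin{proof}
Work on the smooth stack of elementary contractions with a $\P^1$-bundle on $\C$. Let $i\colon Z\hookrightarrow$ this stack be the smooth closed locus where a tail or a bridge is contracted. Then $\Phi(\C')-\Phi(\C)=i_*\gamma$ for some $\gamma$.

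Order the two ends of the bridge, and let $u$ be the tangent class of the contracted component at its first node. Because that component can be rotated, $A^*(Z)$ is the polynomial ring in $u$ over the Chow ring of the stack of $(\C,\Y)$ with a chosen point or node. The normal bundle of $Z$ has Euler class $z+u$ for a tail and $(z+u)(z'-u)/m^2$ for a bridge. Neither is a zero divisor. So it suffices to show that $\Phi(\C')=\Phi(\C)$ on $Z$.

We use the restriction rule and \eqref{E W}. A bridge of colour $b$ has vertex factor $b$, and $N(z,u)\,\varepsilon\,N(-u,z')=N(z,z')$, as required. For a tail we have $x=0$, and localization on the tail shows that its vertex factor is $bR_b(-u,0)=(\varepsilon A(-u))_{b0}$. Its total contribution is $(N(z,u)\varepsilon A(-u))_{c0}=R_c(z,0)$. By \eqref{E leg} this is exactly the correction for the change in $K$.
\end{proof}

\begin{lemma}\label{L alter}
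Let $(\C,\Y)$ be a family over an integral base, possibly with markings. After an alteration of the base, there is a composite of elementary contractions $\C_2\to\C$ such that $\Y|_{\C_2}$ has a section and the coarse curve of $\C_2$ is projective over the base.
\end{lemma}
\begin{proof}
Over the geometric generic point, $\Y$ has a section. By properness it extends, after an alteration, to a stable section defined on some $\C_1\to\C$.

We now argue as in \cite[\S5]{dJ}. \'Etale locally on the base, $\C_1$ has finitely many sections which meet every component of every fibre in three distinct non-special points. Cover the base by finitely many such neighbourhoods, and mark the generic fibre by all Galois conjugates of these sections. After a further alteration, this extends to a pointed stable map $\C_2\to\C_1$. The pointed curve $\C_2$ is stable, hence has projective coarse curve. Regard it as a stable map to $\C$ and forget the new points one at a time. Each step is an elementary contraction.
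\end{proof}

By Lemmas \ref{L inv}, \ref{L elem} and \ref{L alter}, we may assume in Theorem \ref{T Bessel} that $\Y$ has a section. Then $\Y$ is the projectivization of an extension of line bundles. Scaling the extension class gives a family over $\mathbb A^1$ with split central fibre, and operational classes are constant in this family. This proves Theorem \ref{T Bessel}.\qed

\section{Roots of cylindrical pairs}\label{S roots}

In this section we push $\Omega$ forward from the space of $r$-th roots of a cylindrical pair, and find its lowest order term in $r$. Throughout, $r$ is even.

\subsection{Setup and the result}\label{SS setup}
A cylindrical pair is the same as an $\Ot$-torsor. Let $\iota$ be the involution of $\B$, so that $\iota^*\L=\L^{-1}$, and let $\Z^-$ be the sign local system of $\B$. A point of a twisted curve is a \emph{reflection point} if its stabilizer exchanges the two points of $\B$ above it. Otherwise it is a \emph{rotation point}. Above a reflection point the stabilizer fixes two points of $\Y$. They lie outside $\B$, and there $\T$ has age $\frac12$ and is $2$-torsion.

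Let $\fB$ be the stack of twisted curves of genus $g$ with a cylindrical pair and
\begin{itemize}
\item $n$ rotation markings, each with a lift $b_i\in\B$ at which $\L$ has age $\{a_i\}$;
\item $2k$ reflection markings, each with a fixed point $y_j\in\Y$ above it.
\end{itemize}
The pair $(b_i,a_i)$ is equivalent to $(\iota b_i,-a_i)$, and $b_i$ may be omitted if $a_i=0$. Elementary transforms along $\B$ replace $\L$ by $\L(-\sum a_i(b_i-\iota b_i))$, after which the rotation markings can be forgotten. We call the result the \emph{normalized pair}. For it $\theta=-\frac12\pi_*\xi^2$.

\subsubsection{Weightings}
If $\B$ is disconnected, put $H=\Z$ and let $o\in H$ be the degree of $\L$ on a chosen sheet of the normalized pair. If $\B$ is connected, put $H=\Z_2$ and let $o\in H$ be the parity of $\sigma\cdot\B=\deg\sigma^*\T$, where $\sigma$ is any section of the normalized pair through the $y_j$. For a smooth curve, $H=H^2_c(C^\circ,\Z^-)$, where $C^\circ$ is the coarse curve minus the reflection points. The class $o$ is the obstruction to a continuous section through the $y_j$ that avoids $\B$.

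Given a list of rotation nodes, frame each by a point $b_e\in\B$. A \emph{weighting} assigns to each $e$ a number $w_e\in[0,r)$, congruent modulo $\Z$ to the age of $\L$ at $b_e$ on the first branch, such that
\[
o(\C_v)\in rH_v\qquad\text{for every piece }\C_v.
\]
Here the first and second branches of $e$ count as markings with data $(b_e,w_e)$ and $(b_e,-w_e)$. The set of weightings is the set $W_r$ in \eqref{E P}. Changing a framing replaces $w_e$ by $-w_e$ modulo $r$, which preserves $w_e(r-w_e)$. In the split case with $o=0$ these are the weightings of \cite{CDW}, and $|W_r|=r^{h^1}$, where $h^1$ is the first Betti number of the graph.

Normalization is a smooth morphism, and $\PP(r)$ is pulled back along it. \emph{In the rest of this section $n=0$, $\B$ is connected and $o=0$.}

\subsubsection{Roots}
The $r$-th power map of $\CC^*$ extends to an endomorphism of $\Ot$. For a cylindrical pair over a stack $X$, the liftings of the torsor along this endomorphism form a gerbe $X_r\to X$ with band $\mu_r\otimes\Z^-$. It carries a cylindrical pair $(\Y'|\B')$ with $\L'^{\,r}=\L$. On fibres, $\Y'\to\Y$ is the map $[\P^1/\mu_r]\to\P^1$. Thus \emph{$\Y'$ is the $r$-th root construction of $\Y$ along $\B$}.

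Let $\tau\colon\fB_r\to\fB$ parametrize the twisted sections of the gerbe $\C_r\to\C$ which have the same coarse curve as $\C$, together with fixed points $y'_j\in\Y'$ over the $y_j$. The stack $\fB_r$ is smooth, and $\tau$ is proper, quasi-finite and flat. Let $\Omega_r^d\in A^d(\fB_r)$ be the class $\Omega^d$ of the transform of $\Y'$ at all the $y_j'$. By \S\ref{SSS transform}, it is the cycle of stable sections of $\Y'$ through the $y_j'$ with
\begin{equation}\label{E degree}
\sigma\cdot\B'=h-d.
\end{equation}

\begin{theorem}\label{T poly}
For even $r\gg1$, the classes $\PP(r)$ and $r^{2d-2h}\tau_*\Omega_r^d$ are polynomials in $r$, and
\[
\big[r^{2d-2h}\tau_*\Omega^d_r\big]_{r^0}=2^{g-d}\,\PP_d .
\]
\end{theorem}
The proof occupies the next three subsections.

\subsection{Strata of the space of roots}
Fix a list of framed nodes of either type, the rotation nodes being framed by points of $\B$. Let $V$ be the set of pieces. Call a piece split if $\B$ is disconnected over it.

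We encode the weightings of the rotation nodes by linear equations. Let $u_e$ be the integer part of $w_e$. Then $o(\C_v)=\delta_v-\sum_eM_{ve}u_e$ in $H_v$, where $\delta_v\in\Z$ is independent of $r$, and each branch of $e$ on $\C_v$ contributes $\pm1$ to $M_{ve}$. For each non-split $v$, add to $M$ a column with the single entry $2$ in row $v$. Let $E$ be the set of all columns, and consider
\begin{equation}\label{E system}
Mu=\delta+r\kappa,\qquad u\in\{0,\dots,r-1\}^E,\quad\kappa\in\Z^V.
\end{equation}
A solution is a weighting together with one of two values of each added variable. These two values give the two parities of $\kappa_v$.

A framing for $\Y'$ induces one for $\Y$. Let $m'_e$ be the order of the node $e$ on the curve carrying the root.

\begin{lemma}\label{L degree}
The space of framed roots over the framed stratum is a disjoint union of parts indexed by the solutions of \eqref{E system}. On each part:
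\begin{enumerate}
\item $x_e=w_e/r$ at the rotation nodes;
\item $s_v\equiv\kappa_v\pmod 2$, up to a constant depending only on the reflection points;
\item the degree over the stratum, multiplied by $\prod_em_e'/m_e$, is $r^{2h+|V|-|E|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define $w_e$ by (1), and compute at a generic point, where the pieces are smooth. Let $k_v$ be the number of reflection markings and reflection branches on $\C_v$. Since $\Y'\setminus\B'=\Y\setminus\B$, a choice of $y'$ over $y$ rigidifies the root at a reflection point.

Roots on $\C_v$ with the given ages exist if and only if $o(\C_v)\in rH_v$. In that case their number, weighted by automorphisms, is
\[
\frac{|H^1_c(C_v^\circ,\Z^-/r)|}{|H^0_c(C_v^\circ,\Z^-/r)|}=|H_v/r|\cdot r^{2g_v-2+k_v}.
\]
Twisting a root changes its obstruction $o'_v$ by the Bockstein map, whose image is the $r$-torsion of $H_v$. So $o'_v$ is equidistributed among the solutions of $ro_v'=o(\C_v)$. For split $v$ this forces $o'_v=-\kappa_v$. For non-split $v$ there are two values, which we index by the parity of $\kappa_v$. By their definitions, $s_v$ and $o'_v$ differ modulo $2$ only by the terms $\pm\frac12$ at the reflection points. This gives (2).

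Twisted maps are glued over the rigidified inertia stack \cite[\S5]{AGV}. At a rotation node, the relevant component for the gerbe has degree $m_e'/(rm_e)$ over that for the base. So gluing contributes $rm_e/m'_e$. At a framed reflection node, $m'_e=m_e$ and the gluing is unique. If there are $l_0$ rotation nodes and $v_0$ split pieces, the exponent of $r$ in (3) is therefore
\[
\sum_v(2g_v-2+k_v)+v_0+l_0=2h+v_0-l_0=2h+|V|-|E|.\qedhere
\]
\end{proof}

The empty list shows that $\tau$ has degree $2r^{2h}$. The ramification index of $\tau$ at $e$ is $m_e'/m_e$. So for a list of rotation nodes, the weighted degrees in (3) add up to $2r^{2h}$. For such a list we obtain
\begin{equation}\label{E average}
\frac1{|W_r|}\sum_{w\in W_r}=\frac12\,r^{|V|-|E|}\sum_{(u,\kappa)}.
\end{equation}

\subsection{Sums over weightings}
\begin{lemma}\label{L sums}
Let $M$ be an integer matrix with $\sum_v|M_{ve}|\le2$ for each column $e$. Let $V_-\subset V$, and let $E_1$ be the set of columns for which $\sum_{v\in V_-}M_{ve}$ is odd. For a polynomial $f$ put
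\[
\Sigma(r)=r^{|V|-|E|+|E_1|}\sum_{(u,\kappa)}(-1)^{\sum_{v\in V_-}\kappa_v}f(u),
\]
the sum being over the solutions of \eqref{E system}. Then:
\begin{enumerate}
\item $\Sigma(r)$ is a polynomial in $r$ for even $r\gg1$;
\item if $V_-\neq\varnothing$, its constant term is zero;
\item if $V_-=\varnothing$, its constant term is a polynomial in $\delta$ of degree at most $\deg f$ on each coset of $2\Z^V$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $f=\prod u_e^{j_e}$. The vector $\kappa$ is bounded independently of $r$. For fixed $\kappa$ we sum over the lattice points of a polytope whose combinatorial type is constant for $r\gg1$. Each connected block of a nonsingular square submatrix of $M$ has determinant $\pm1$ or $\pm2$, as one sees by contracting a spanning tree. So $r\mapsto r+2$ translates each vertex cone by a fixed lattice vector. By Brion's formula \cite{Br}, the sum is a polynomial in even $r\gg1$.

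Thus $\Sigma$ is a Laurent polynomial over $\Q$. If it is nonzero, its lowest exponent equals the $q$-adic valuation of $\Sigma(2q)$ for all large primes $q$.

Let $r=2q$. Let $\omega=(\omega_v)$ run over the tuples with $\omega_v^r=-1$ for $v\in V_-$ and $\omega_v^r=1$ otherwise, and put $\omega_e=\prod_v\omega_v^{M_{ve}}$. Orthogonality of characters gives
\[
\Sigma(r)=\sum_\omega\prod_v\omega_v^{-\delta_v}\prod_e\gamma_e(\omega_e),
\]
where $\gamma_e(\omega_e)/j_e!$ is the coefficient of $z^{j_e}$ in
\[
\frac{(e^{rz}-1)/r}{\omega_ee^z-1}\quad(e\notin E_1),\qquad\frac{-e^{rz}-1}{\omega_ee^z-1}\quad(e\in E_1).
\]
The value $\gamma_e(1)$, which occurs only for $e\notin E_1$, is $q$-integral. For $\omega_e\ne1$, $\gamma_e$ is a polynomial in $(\omega_e-1)^{-1}$ with $q$-integral coefficients, of degree at most $j_e$ if $e\notin E_1$. The number $\omega_e-1$ is a unit unless $\omega_e\in\mu_q$. In that case $e\notin E_1$, and its valuation is $1/(q-1)$. So each summand has valuation at least $-\deg f/(q-1)>-1$. This proves (1).

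For $v\in V_-$ we have $\omega_v\in i^{\sigma_v}\mu_q$ with $\sigma_v=\pm1$. Let $\eta\in\mu_q$ act by $\omega_v\mapsto\eta^{\sigma_v}\omega_v$ for $v\in V_-$. If $V_-\neq\varnothing$, the action is free. It multiplies $\omega_e$ by $\eta^{c_e}$, where $c_e=\sum_{v\in V_-}\sigma_vM_{ve}$. If $c_e=\pm1$ then $\omega_e\in\pm i\mu_q$, and if $c_e=\pm2$ then $\omega_e\in-\mu_q$.

Let $\Lambda$ be the ring of integers of $\Q_q(\mu_{4q})$. Whenever $c_e\ne0$, the element $\omega_e\eta^{c_e}-1$ is thus a unit of $\Lambda[\eta]/(\eta^q-1)$. So the product of the factors that vary along an orbit comes from this ring, and its sum over $\mu_q$ lies in $q\Lambda$. Each orbit sum has valuation at least $1-\deg f/(q-1)>0$. This proves (2).

If $V_-=\varnothing$, then $\omega_v^2\in\mu_q$. A difference of step $2$ in $\delta_v$ multiplies a summand by $\omega_v^{-2}-1$, which has valuation at least $1/(q-1)$. After more than $\deg f$ differences the valuation is positive, so the constant term vanishes. This proves (3).
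\end{proof}

\subsection{Proof of Theorem \ref{T poly}}
The polynomiality of $\PP(r)$ follows from \eqref{E average} and Lemma \ref{L sums}(1). To compute $\Omega_r^d$ we apply Theorem \ref{T Bessel}. The class $\xi^2$ of the transformed bundle is $\xi'^2+\frac14\sum p_j^2$, where $\xi'^2=\xi^2/r^2$ and the $p_j$ are the reflection markings. Give \emph{weight} one to $\xi'$ and to the ages $x_e=w_e/r$ at rotation nodes, and weight zero to everything else.

\emph{Vertices.} A term $z^a\xi^{2b}$ of $F_c$ yields a class of codimension $a+2b-1$ and weight at most $2b$. This weight is less than twice the codimension when $a+b\ge2$. By \eqref{E F0}, each vertex factor has weight at most twice its codimension. If all colours are $+$, the part of the product of vertex factors where equality holds is $2^{g-1}\exp(\theta/2r^2)$.

\emph{Rotation nodes.} In the same way, $R_c(z,j-x)$ has weight at most twice its codimension. Its top weight part is $2^{-1/2}\exp\big(c(x\xi'/2-x^2z/4)\big)$, which is independent of $j$. The same holds on the second branch, with $-x$ in place of $x$. So the top weight part of $N_{++}$ is $\exp(-x^2(z+z')/4)$. For $c\neq c'$ the two summands of $N_{cc'}$ have opposite signs, and their top weight parts cancel.

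\emph{Reflection nodes.} Here $x=\frac12$ and $\xi'=0$. Such a node has weight zero and adds at least one to the codimension.

Fix a list and a colouring, and let $V_-$ be the set of pieces of colour $-$. Then $E_1$ is the set of rotation nodes joining different colours. By the above, the codimension $d$ part of the summand is, apart from the signs $c_v^{s_v}$ and the factors $m_e'$, equal to $r^{-2d+|E_1|}$ times a polynomial in $u$ and $r$. Its coefficients are classes pulled back from the stratum of $\fB$. By Lemma \ref{L degree}, its contribution to $r^{2d-2h}\tau_*\Omega_r^d$ is a combination of sums $r^j\Sigma(r)$ with $j\ge0$. By Lemma \ref{L sums} this is a polynomial, and its constant term vanishes unless $V_-=\varnothing$.

When $V_-=\varnothing$, terms of weight less than $2d$ have $j>0$. This removes all lists containing a reflection node. By \eqref{E average}, what remains is the constant term of the codimension $d$ part of
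\[
2^{g}\,e^{\theta/2}\sum_l\frac1{l!}\zeta_{l*}\Bigg[\frac1{|W_r|}\sum_{w\in W_r}\prod_em_e\frac{1-\exp\big(w_e^2(\bar\psi_e+\bar\psi_e')/4\big)}{\bar\psi_e+\bar\psi_e'}\Bigg].
\]
By Lemma \ref{L sums}(1), replacing $w_e^2$ by $-w_e(r-w_e)$ does not change the constant term. The result is $2^{g-d}\PP_d$.\qed

\section{Double ramification cycles of cylindrical pairs}\label{S DR}

We define the universal DR-cycle and state its formula in \S\ref{SS def}. The non-split case is proved in \S\ref{SS target} and \S\ref{SS degen}. The split case is deduced from it in \S\ref{SS tail}.

\subsection{Definition and formula}\label{SS def}
We use the relative theory of Abramovich--Fantechi \cite{AF}. Over the non-split locus, let $\fR\to\fB$ be the proper stack of stable relative sections of $(\Y|\B)$ which pass through the $y_j$ and have the contacts $(b_i,a_i)$. In the split case we label the sheets, so that $\fB$ becomes the Picard stack of twisted curves, and we take rubber sections.

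The pair $([\P^1/\Ot]\,|\,[\{0,\infty\}/\Ot])$ has zero logarithmic tangent bundle, so transversal maps to its expansions are unobstructed (compare \cite{ACW}). Hence $\fR$ is smooth. The smoothing parameters of the singular loci of the target, and of the nodes not mapped to them, are independent coordinates on it. In particular, sections over smooth curves with unexpanded target are dense. Define $\DR$ as the push-forward of $[\fR]$ to $\fB$. It vanishes if $o\ne0$, it satisfies Lemma \ref{L inv}, and it is pulled back along normalization.

For a cylindrical pair over $\D$, let $\M_\Gamma(\D)$ be the stack of twisted stable maps with lifts $b_i$ and $y_j$. It maps to $\fB$.

\begin{lemma}\label{L virtual}
We have $\DR_\Gamma=\DR\cap[\M_\Gamma(\D)]^\vir$. Likewise, the virtual class of stable maps to a $\P^1$-bundle over $\D$ pushes forward to the cycle of stable sections, capped with the virtual class of stable maps to $\D$.
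\end{lemma}
\begin{proof}
A stable relative or rubber map is the same as its stabilized projection $f$ to $\D$ together with a stable section of $f^*\Y$ of the same kind. So its moduli space is $\M_\Gamma(\D)\times_\fB\fR$. The Atiyah bundle $T_{\D/B\Ot}$ pulls back to $T_\Y(-\log\B)$. Thus the two virtual classes are the virtual pull-backs of $[\fR]$ and $[\fB]$ for the same relative obstruction theory $R\pi_*f^*T_{\D/B\Ot}$. Virtual pull-back commutes with proper push-forward \cite{Ma}. For the second claim, replace $\Ot$ by $PGL_2$ and $\fR$ by the stack of stable sections.
\end{proof}

So Theorem \ref{T main} follows from the next statement.

\begin{theorem}\label{T DR}
Assume $o=0$.
\begin{enumerate}
\item In the non-split case, $\DR=2^{1-k}\PP_h$, and $\PP_d=0$ for $d>h$.
\item In the split case, $\DR=\PP_g$, and $\PP_d=0$ for $d>g$.
\end{enumerate}
\end{theorem}

We may assume $n=0$. We first prove the vanishing in (1). By \eqref{E degree}, a stable section contributing to $\Omega^d_r$ maps to a section of $\Y$ with $\sigma\cdot\B=r(h-d)$. On a family of finite type $\sigma\cdot\B$ is bounded below, since only components mapped into $\B$ contribute negatively. So $\Omega_r^d=0$ for $d>h$ and $r\gg1$, and Theorem \ref{T poly} gives $\PP_d=0$.

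Since $g-h=1-k$, the rest of (1) follows from Theorem \ref{T poly} and the next proposition.

\begin{prop}\label{P const}
In the non-split case, $\DR=[\tau_*\Omega_r^h]_{r^0}$.
\end{prop}

\subsection{Reducing to a projective target}\label{SS target}
We test Proposition \ref{P const} on a family over an integral base $S$. Lemma \ref{L inv} applies both to $\DR$ and to $\tau_*\Omega^h_r$. By Lemma \ref{L alter} and Chow's lemma, we may assume that $\Y=\P(\mathsf E)$ and that the coarse total space of $\C$ is quasi-projective.

Let $\nu\colon\B\to\C$ be the double cover and $\mathsf M=\O(1)|_\B$, so that $\mathsf E^\vee=\nu_*\mathsf M$. Choose $m$ such that $\mathsf M^m$ descends to the coarse space of $\B$. After twisting $\mathsf E$, we may assume that $\mathsf M^m$ is very ample there and has no $H^1$ on the fibres. This gives a map from $\B$ to the gerbe $\mathcal P$ of $m$-th roots of $\O(1)$ on a projective space. Equivalently, it gives a map
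\[
f\colon\C\to\D:=[\mathcal P\times\mathcal P/\Z_2].
\]
The bundle $\P(\O(-1,0)\oplus\O(0,-1))$, formed from the two tautological roots, descends with its two sections to a cylindrical pair over $\D$. Its pull-back by $f$ is the given pair.

After reducing stabilizers, which Lemma \ref{L inv} permits, $f$ is a family of twisted stable maps. The Euler sequence gives $H^1(f^*T_\D)=0$ on each fibre. So $S$ maps to the smooth unobstructed locus $U\subset\M_\Gamma(\D)$. It suffices to prove the proposition in $A^*(U)$, and then pull back.

Over $U$, the space of stable maps to the gerbe $\D_r$ is $U\times_\fB\fB_r$, and it is unobstructed. By Lemma \ref{L virtual} and \eqref{E degree}, $\tau_*\Omega^h_r\cap[U]$ is the push-forward of $[\M_\Gamma(\Y')]^\vir$, restricted to $U$. Here $\Y'$ is the root construction of $\Y$, and the curve class satisfies $\beta\cdot\B=0$. It remains to compare this class with $[\M_\Gamma(\Y|\B)]^\vir$.

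\subsection{Degeneration and localization}\label{SS degen}
We follow \cite{TY2,CDW}. The divisor $\B=\mathcal P\times\mathcal P$ is a quotient of a smooth quasi-projective scheme by a linear algebraic group, so \cite[Theorem 2.12]{CDW} applies to it. That theorem, whose proof by Riemann--Roch is valid in Chow groups, states the following. Consider genus $g'$ stable maps to the $r$-th root gerbe of $\L$, with ages $\{a'_i/r\}$ for fixed $a_i'\in\Q$. Then the class
\begin{equation}\label{E CDW}
\hat c_i=r^{2i-2g'+1}c_i(-R\pi_*\L^{1/r}),
\end{equation}
capped with the virtual class and pushed forward to the moduli of maps to $\B$, is a polynomial in $r\gg1$.

Degenerate $\Y$ to the normal cone of $\B$, and take the $r$-th root along the strict transform of $\B\times\mathbb A^1$. Then $\Y'$ degenerates to $\Y\cup\mathsf W_r$. Here $\mathsf W_r$ is $\P(\L\oplus\O)\to\B$, rooted along the zero section $\B_0$ and glued along the infinity section $\B_\infty$. The cycle-level degeneration formula \cite{AF} expresses our class as a finite sum over bipartite graphs. The graphs and their coefficients do not depend on $r$. Each term glues relative virtual classes of $(\Y|\B)$ and $(\mathsf W_r|\B_\infty)$ over the inertia stack of $\B$.

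The graph with no $\mathsf W_r$-vertex contributes $\DR_\Gamma$. A graph with no $\Y$-vertex does not occur over the non-split locus.

Consider a $\mathsf W_r$-vertex of any other graph, of class $\beta'$. It carries no reflection marking, so all its markings lie on $\B_\infty$. Hence $r$ divides $\beta'\cdot\B_0$, and $\beta'\cdot\B_0=0$ for $r\gg1$. Since $\beta'\cdot\B_\infty>0$, the projection of $\beta'$ to $\B$ is nonzero. The gluing and the map to $\M_\Gamma(\D)$ factor through the moduli of maps to $\B$. So it suffices to show that the virtual class of this vertex pushes forward there to a polynomial in $r$ without constant term.

We localize for the $\CC^*$-action on $\mathsf W_r$, as in \cite[\S3.2, \S4.3.1]{CDW}. For $r\gg1$ the fixed graphs do not depend on $r$, and have no unstable vertex over $\B_0$. Up to constants independent of $r$, an expanded target contributes $1/(-t-\Psi)$, where $\Psi$ is the cotangent class of the rubber. A stable vertex of genus $g'$ over $\B_0$, with edge degrees $d_e$, contributes
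\[
\frac1t\sum_i(tr)^{g'-i}\,\hat c_i\prod_e\frac{d_e}{1+(c_1(\L)-d_e\bar\psi_e)/t}.
\]
Each fixed locus has at least one of these factors, since $\beta'$ is not a fibre class. Put $t'=tr$, so that $1/t=r/t'$. By \eqref{E CDW}, each contribution pushes forward to $r$ times a polynomial in $r$, $t'$ and $1/t'$. The non-equivariant class is the coefficient of $t^0$, which is also the coefficient of $t'^{\,0}$. It is therefore a polynomial divisible by $r$. This proves Proposition \ref{P const} and Theorem \ref{T DR}(1).\qed

\subsection{The split case}\label{SS tail}
Let $\L$ have degree zero on $\C$. In the language of piecewise polynomials \cite{HMPPS}, $\PP(r)$ is $e^\theta$ times the average over weightings of $\exp(\frac12\sum_ew_e(r-w_e)\ell_e)$, where $\ell_e$ is the length of the edge $e$ of the coarse curve. Pulling back along a contraction subdivides edges and attaches trees of weight zero, so it preserves $\PP(r)$. Both $\PP(r)$ and $\DR$ are also unchanged when $\L$ is twisted by a line bundle from the base. So we may assume that $\C$ has a section $p$ in its smooth locus, and that $\L$ is trivialized along $p$.

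Let $\mathsf R=[\P^1/\Z_2]$, with two reflection markings. Give it the cylindrical pair induced by $\Z_2\subset\Ot$, acting by $y\mapsto1/y$, and take $y_1=y_2=1$. Glue an ordinary point of $\mathsf R$ to $p$. This is an \'etale map from the rigidified Picard stack to the normalization of a boundary divisor of the non-split stack with $k=1$, $h=g$ and $o=0$. The new node has weight zero, so $\PP(r)$ pulls back to $\PP(r)$.

We claim that $\DR$ pulls back to $\DR$. The preimage of our divisor in $\fR$ is a sum of boundary divisors. If the target is expanded along one of them, then every node of its generic curve has positive contact order. This is impossible at a node separating $\C$ from $\mathsf R$, where the contact order is $|\deg\L|=0$. So only divisors with unexpanded target and a single node occur, each with multiplicity one.

At their generic points, the section is the constant $1$ on $\mathsf R$. On $\C$ it is a trivialization of $\L$ extending the given one. Hence the pull-back of $\DR$ is the closure of the locus where $\C$ is smooth and $\L$ is trivial, with multiplicity one. This is the rubber cycle, which proves the claim. Now Theorem \ref{T DR}(2), including the polynomiality of $\PP(r)$, follows from the non-split case.\qed

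\section{Applications}\label{S appl}

\subsection{Dependence on the contact orders}
Polynomiality of the usual DR-cycle is due to Pixton--Zagier and to Spelier \cite{Pi,Sp}. Here is its analogue.

\begin{coro}\label{C poly}
In the non-split case, fix all lifts $b_i$ and let $(a_1,\dots,a_n)$ vary in a coset of $2\Z^n$. Then $\DR$ is a polynomial in the $a_i$ of degree at most $2h$.
\end{coro}
\begin{proof}
The obstruction $o$ is constant on the coset. The class $\theta$ is quadratic in the $a_i$, and $\delta$ in \eqref{E system} varies affinely within a coset of $2\Z^V$. The edge terms of total codimension $j$ in \eqref{E P} have degree at most $2j$ in $w$. Apply \eqref{E average} and Lemma \ref{L sums}(3).
\end{proof}

\subsection{The Prym--Hodge bundle}
Let $\D=[pt/\Z_2]$ and $\Y=[\P^1/\Z_2]$, with the action $y\mapsto1/y$. Take all $a_i=0$ and all $y_j=1$. The non-split part of $\M_\Gamma(\D)$ is the moduli space of connected admissible double covers of genus $g$ curves with $2k$ branch points. Let $\mathbb E^-$ be the anti-invariant part of the Hodge bundle of the cover. It has rank $h$; see \cite{LMN} for recent work on its Chern classes.

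\begin{coro}\label{C Hodge}
We have $c_h(\mathbb E^-)=(-1)^h\,2^{\min(0,1-k)}\,\PP_h$, where $\theta=0$ in \eqref{E P}.
\end{coro}
\begin{proof}
The relative maps have degree zero, so they are constant at a fixed point $\pm1$. Both points occur if $k=0$, and only $1$ occurs if $k>0$. The obstruction bundle is the dual of $\mathbb E^-$. Apply Theorem \ref{T main}.
\end{proof}

For example, let $g=0$, $k=2$ and $n=0$. At each of the three boundary points of $\overline M_{0,4}$, the weightings are the even $w\in[0,r)$. The average of $w(r-w)/2$ is $(r^2-4)/12$, with constant term $-\frac13$. The corollary gives degree $\frac12$ for $c_1(\mathbb E^-)$ over $\overline M_{0,4}$. This agrees with the Legendre family, whose $j$-invariant has degree $6=12\cdot\frac12$.

\end{document}
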